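\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prog}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\from}{\mathrel{\mbox{:--}}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\jump}{\rightsquigarrow}
\newcommand{\Fa}{\mathsf{a}}
\newcommand{\Fp}{\mathsf{p}}
\newcommand{\Fq}{\mathsf{q}}
\newcommand{\Fs}{\mathsf{s}}
\newcommand{\Fu}{\mathsf{u}}

\title{A Short Soundness Proof for Termination Analysis of\\
Logic Programs by Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schneider-Kamp, Giesl, Serebrenik, and Thiemann showed that termination of any
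definite logic program can be proved by translating it into a term rewrite
system (TRS) that operates on possibly infinite terms. We give a simpler proof
of their soundness theorem. First, a limit turns an infinite derivation into
one that uses only matching. Then we regard a query as a rewrite sequence with
one gap for each atom. Every resolution step fills the first gap with a piece
that begins with a rewrite step, and so an infinite derivation produces an
infinite rewrite sequence. The proof never splits a derivation into
sub-derivations and never searches for a non-terminating atom. As a by-product,
we obtain the converse of the theorem, which its authors left open.
\end{abstract}

\noindent\textbf{Keywords:} logic programming, termination analysis, term
rewriting, infinite terms

\section{Introduction}\label{sec:intro}

One way to prove termination of a logic program $\Prog$ is to translate it into
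a TRS $\R_\Prog$ and to apply termination techniques for rewriting. The
classical translation requires well-moded programs \cite{AZ95,GW93,Ohl01}.
Schneider-Kamp, Giesl, Serebrenik, and Thiemann \cite{SGST07,SGST09} removed
this restriction. Their transformation accepts every definite program and also
covers unification without occur check. Their method rests on a soundness
theorem \cite[Thm.~3.7]{SGST09}: a class of queries terminates for $\Prog$
whenever the corresponding class of terms terminates for $\R_\Prog$.

A proof of this theorem has to overcome two differences between the formalisms:
\begin{itemize}
\item[(I)] Resolution uses \emph{unification} and may instantiate the query,
whereas rewriting uses \emph{matching}.
\item[(II)] A query is a \emph{flat} list of atoms, whereas $\R_\Prog$ stores
pending calls in a \emph{nested} term.
\end{itemize}
We show that (II) has a very short solution once (I) has been dealt with.

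\subsection{The Original Proof}\label{sec:original}

The proof in \cite{SGST09}, which is the only earlier one known to us, begins
with (II). Its Lemma~3.4 simulates finite derivations by induction on their
length. It cuts a derivation into sub-derivations for the body atoms, keeps
track of a length and a substitution for each piece, and distinguishes
successful from unfinished derivations. Its Lemma~3.5 finds an atom inside an
infinite derivation that is non-terminating on its own. The two lemmas are
applied alternately, infinitely many times. Finally, (I) is solved by joining
the resulting rewrite sequences with an infinite composition of substitutions,
whose definition follows each variable through its chain of renamings.

We reverse this order. We take the limit first, and we send all variables that
survive to one constant, so renamings need no attention. Afterwards, a
resolution step just replaces the first atom of a list by other atoms, and we
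can mirror it by one local replacement in a rewrite sequence with gaps. Neither
of the two lemmas is needed. The limit itself cannot be avoided, since the
start term of the infinite rewrite sequence may have to be non-rational
\cite[Ex.~3.3]{SGST09}.

\subsection{Related Techniques}\label{sec:related}

Taking the limit of an infinite derivation is not our idea. It is used in
\cite{SGST09}, and it goes back to the semantics of infinite computations and
of logic programs over infinite trees \cite{EN85,JS86,Llo87}.
Lemma~\ref{lem:limit} is an elementary version of it. Resolution by matching is
also well known; it is called ``rewriting reduction'' in \cite{KJS15}. The two
ends of a gap correspond to the call and exit ports of Byrd's box model
\cite{Byr80}. The sequence that we insert into a gap is the one by which an
unraveling simulates a conditional rewrite rule \cite{Mar96,Ohl99}, except that
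the conditions are left unevaluated. Our contribution is to use these gaps to
simulate an infinite derivation one step at a time (Lemma~\ref{lem:jump}).

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} recalls the definitions of \cite{SGST09}.
Section~\ref{sec:sound} contains the whole soundness proof, which uses no
result from the literature. Section~\ref{sec:complete} is an addition that is
not needed for soundness. It proves the converse of the theorem, which is posed
as an open question in \cite[Sect.~7.2]{SGST09}. Section~\ref{sec:concl}
concludes.

\section{Preliminaries on Logic Programming and Rewriting}\label{sec:prelim}

We fix finite sets $\Sigma$ and $\Delta$ of function and predicate symbols and
an infinite set $\V$ of variables. As in \cite{SGST09}, $\Sigma$ contains a
constant, which we call $\Fa$. The set $\T^\infty(\Sigma,\V)$ of \emph{terms}
consists of the finite and infinite trees over $\Sigma$ and $\V$ that respect
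arities. A term is \emph{ground} if it contains no variable and \emph{rational}
if it has only finitely many distinct subterms. An \emph{atom} has the form
$p(\vec t\,)$ with $p\in\Delta$ and terms $\vec t$. A \emph{substitution} maps
variables to terms and may change infinitely many variables. In $\theta\sigma$,
the substitution $\theta$ is applied first.

Classes of queries are described by argument filters. An \emph{argument filter}
$\pi$ assigns to each $n$-ary $f\in\Sigma\cup\Delta$ a set
$\pi(f)\subseteq\{1,\dots,n\}$. For a term or atom $t$, we obtain $\pi(t)$ by
deleting, at every node with a label $f$, the arguments whose index is not in
$\pi(f)$.

\subsection{Logic Programming}

A \emph{logic program} $\Prog$ is a finite set of clauses
$H\from B_1,\dots,B_k$, where $k\geq0$ and all atoms are finite. A \emph{query}
is a finite list of rational atoms, and $\Box$ is the empty list. We write
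$A,G$ for the list with first atom $A$ and remainder $G$.

\begin{definition}[Derivation, Termination]
Let $c=(H\from B_1,\dots,B_k)$ be a fresh variant of a clause of $\Prog$, and
let $\theta$ be a most general unifier (mgu) of $A$ and $H$, where infinite
terms are allowed. Then
\[ A,G \;\vdash_{c,\theta}\; (B_1,\dots,B_k,G)\theta . \]
A \emph{derivation} is a sequence of such steps. A query \emph{terminates} for
$\Prog$ if it starts no infinite derivation.
\end{definition}

\subsection{Term Rewriting}

A \emph{TRS} is a finite set of rules $\ell\to r$ between finite terms, where
$\ell\notin\V$. The term $r$ may contain variables that do not occur in $\ell$.
The symbols that are not the root of a left-hand side are the
\emph{constructors}. They form the set $\Sigma_C$. \emph{Constructor terms} are
the elements of $\T^\infty(\Sigma_C,\V)$, and a \emph{constructor substitution}
maps all variables to such terms.

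\begin{definition}[Infinitary Constructor Rewriting]
A \emph{rewrite step} has the form $C[\ell\sigma]\to C[r\sigma]$, where
$\ell\to r$ is a rule, $\sigma$ is a constructor substitution, and $C$ is a
context, i.e., a term with one hole. A term is \emph{terminating} if it starts
no infinite sequence of rewrite steps.
\end{definition}

\subsection{The Transformation}

For every $p\in\Delta$ there are two new function symbols $p_\In$ and $p_\Out$.
For an atom $A=p(\vec t\,)$ we abbreviate $A^\In=p_\In(\vec t\,)$ and
$A^\Out=p_\Out(\vec t\,)$.

\begin{definition}[Transformation \cite{SGST09}]\label{def:trans}
Let $c=(H\from B_1,\dots,B_k)$ be a clause of $\Prog$. For $1\leq i\leq k$, let
$u_{c,i}$ be a new function symbol, and let $\vec x_i$ list the variables of
$H,B_1,\dots,B_{i-1}$. If $k=0$, the only rule of $c$ is $H^\In\to H^\Out$.
Otherwise, the rules of $c$ are
\begin{align*}
H^\In &\to u_{c,1}(B_1^\In,\vec x_1),\\
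u_{c,i}(B_i^\Out,\vec x_i) &\to u_{c,i+1}(B_{i+1}^\In,\vec x_{i+1})
  \qquad (1\leq i<k),\\
u_{c,k}(B_k^\Out,\vec x_k) &\to H^\Out .
\end{align*}
The TRS $\R_\Prog$ consists of the rules of all clauses of $\Prog$.
\end{definition}

From now on, rewriting refers to $\R_\Prog$. Note that
$\Sigma\subseteq\Sigma_C$.

\begin{example}\label{ex:run}
The clauses $\Fp(\Fs(X))\from\Fq(X),\Fp(X)$ and $\Fq(Y)$ yield the rules
\begin{align*}
\Fp_\In(\Fs(X)) &\to \Fu_1(\Fq_\In(X),X), &
\Fu_2(\Fp_\Out(X),X) &\to \Fp_\Out(\Fs(X)),\\
\Fu_1(\Fq_\Out(X),X) &\to \Fu_2(\Fp_\In(X),X), &
\Fq_\In(Y) &\to \Fq_\Out(Y).
\end{align*}
The query $\Fp(Z)$ has the infinite derivation
$\Fp(Z)\vdash\Fq(X_1),\Fp(X_1)\vdash\Fp(X_1)\vdash\cdots$, which binds $Z$ to
$\Fs(X_1)$, then $X_1$ to $\Fs(X_2)$, and so on.
\end{example}

\section{Soundness of the Transformation}\label{sec:sound}

We solve (I) in Section~\ref{sec:limit} and (II) in Section~\ref{sec:jump}. The
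two parts are connected by the following relation on finite lists of atoms,
whose arguments may be arbitrary constructor terms.

\begin{definition}[Matching Step]
Let $c\in\Prog$ and let $\sigma$ be a constructor substitution with
$c\sigma=(B\from B_1,\dots,B_k)$. Then for every list $G$ we have the
\emph{matching step}
\[ B,G \;\Rightarrow\; B_1,\dots,B_k,G . \]
\end{definition}

\subsection{From Unification to Matching}\label{sec:limit}

The idea is to apply in advance all bindings that the derivation will ever
make.

\begin{lemma}[Limit of a Derivation]\label{lem:limit}
If a query $Q$ has an infinite derivation, then $Q\mu$ starts an infinite
sequence of matching steps for some $\mu:\V\to\T^\infty(\Sigma,\V)$.
\end{lemma}

\begin{proof}
Let $Q=Q_0\vdash_{c_0,\theta_0}Q_1\vdash_{c_1,\theta_1}\cdots$. For
$t\in\T^\infty(\Sigma,\V)$ and $n\geq0$, consider the sequence
\[ t,\quad t\theta_n,\quad t\theta_n\theta_{n+1},\quad\dots \]
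Substitutions only replace variable leaves. So once a position carries a
function symbol in this sequence, it keeps that symbol. Let $L_n(t)$ be the
term whose positions are all those that occur in the sequence. Each is labelled
with its eventual function symbol, or with $\Fa$ if it remains a variable leaf
forever. Substitutions commute with function symbols, and dropping the first
member of the sequence does not change the limit. Hence
\[
L_n(f(t_1,\dots,t_m))=f(L_n(t_1),\dots,L_n(t_m))
\qquad\text{and}\qquad
L_n(t)=L_{n+1}(t\theta_n).
\]
Define the substitution $\mu_n$ by $X\mu_n=L_n(X)$. Applying the first equation
from the root down to each position of $t$ shows $L_n(t)=t\mu_n$. So the second
equation says that $\mu_n=\theta_n\mu_{n+1}$.

Now let $Q_n=(A,G)$ and $c_n=(H\from B_1,\dots,B_k)$. Since $\theta_n$ unifies
$A$ and $H$, so does $\mu_n$. Using the clause instance $c_n\mu_n$, we get
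\[
Q_n\mu_n=(H,G)\mu_n\;\Rightarrow\;(B_1,\dots,B_k,G)\mu_n
=(B_1,\dots,B_k,G)\theta_n\mu_{n+1}=Q_{n+1}\mu_{n+1}.
\]
Thus we can take $\mu=\mu_0$.
\end{proof}

\subsection{From Matching to Rewriting}\label{sec:jump}

We now allow a rewrite sequence to skip the evaluation of an atom, whether or
not that evaluation could succeed.

\begin{definition}[Jump, Path]
For a context $C$ and an atom $B$, we call $C[B^\In]\jump C[B^\Out]$ a
\emph{jump} with \emph{label} $B$. A \emph{path} is a finite sequence of
consecutive rewrite steps and jumps. Its \emph{label list} contains the labels
of its jumps from left to right. Its \emph{initial part} is the rewrite
sequence before its first jump.
\end{definition}

\begin{lemma}[Filling the First Jump]\label{lem:jump}
If an atom $A$ starts an infinite sequence of matching steps, then $A^\In$ is
not terminating.
\end{lemma}

\begin{proof}
Let $c\sigma=(B\from B_1,\dots,B_k)$ be a clause instance, let $C$ be a
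context, and put $C_i=C[u_{c,i}(\,\cdot\,,\vec x_i\sigma)]$. The rules of $c$,
all applied with $\sigma$, give the path
\begin{equation}\label{eq:fill}
C[B^\In]\to C_1[B_1^\In]\jump C_1[B_1^\Out]\to\cdots\to
C_k[B_k^\In]\jump C_k[B_k^\Out]\to C[B^\Out].
\end{equation}
For $k=0$, this is the single step $C[B^\In]\to C[B^\Out]$. The path
\eqref{eq:fill} has the same ends as the jump $C[B^\In]\jump C[B^\Out]$, it
begins with a rewrite step, and its label list is $B_1,\dots,B_k$.

Given $A=G_0\Rightarrow G_1\Rightarrow\cdots$, we construct paths $w_n$ from
$A^\In$ to $A^\Out$ with label list $G_n$. Let $w_0$ be the jump
$A^\In\jump A^\Out$. To obtain $w_{n+1}$, replace the first jump of $w_n$ by
\eqref{eq:fill}, for the clause instance used in $G_n\Rightarrow G_{n+1}$. This
turns the label list $G_n$ into $G_{n+1}$, and it extends the initial part by
at least one step. So the union of the initial parts of $w_0,w_1,\dots$ is an
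infinite rewrite sequence from $A^\In$.
\end{proof}

\begin{example}
In Example~\ref{ex:run}, the limit of $Z$ is $\omega=\Fs(\Fs(\dots))$, and
Lemma~\ref{lem:limit} yields
$\Fp(\omega)\Rightarrow\Fq(\omega),\Fp(\omega)\Rightarrow\Fp(\omega)
\Rightarrow\cdots$. The path $w_0$ is $\Fp_\In(\omega)\jump\Fp_\Out(\omega)$,
and $w_1$ is
\begin{align*}
\Fp_\In(\omega)&\to\Fu_1(\Fq_\In(\omega),\omega)
  \jump\Fu_1(\Fq_\Out(\omega),\omega)\\
&\to\Fu_2(\Fp_\In(\omega),\omega)\jump\Fu_2(\Fp_\Out(\omega),\omega)
  \to\Fp_\Out(\omega).
\end{align*}
In $w_2$, the first of these jumps has become a rewrite step. The initial parts
of $w_0,w_1,w_2$ have $0$, $1$, and $3$ steps.
\end{example}

\subsection{The Soundness Theorem}

The two lemmas give \cite[Thm.~3.7]{SGST09} in its original form.

\begin{theorem}[Soundness of the Transformation]\label{thm:sound}
Let $\Prog$ be a logic program and $\pi$ an argument filter over
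$(\Sigma,\Delta)$, extended by $\pi(p_\In)=\pi(p)$ for $p\in\Delta$. Let
\[
S=\{\,p_\In(t_1,\dots,t_n)\mid p\in\Delta,\ t_i\in\T^\infty(\Sigma,\V),\
\pi(p_\In(t_1,\dots,t_n))\text{ is finite and ground}\,\}.
\]
If all terms in $S$ are terminating for $\R_\Prog$, then every rational atom
$Q$ over $(\Sigma,\Delta)$ with finite and ground $\pi(Q)$ terminates for
$\Prog$.
\end{theorem}

\begin{proof}
Suppose that such a $Q$ has an infinite derivation. By Lemmas~\ref{lem:limit}
and~\ref{lem:jump}, $(Q\mu)^\In$ is not terminating for some
$\mu:\V\to\T^\infty(\Sigma,\V)$. As $\pi(Q)$ is ground, all variables of $Q$
lie in arguments that $\pi$ deletes. So $\pi(Q\mu)=\pi(Q)$, and therefore
$(Q\mu)^\In\in S$, a contradiction.
\end{proof}

The proof uses only that each $\theta_n$ is a unifier. It does not matter that
unifiers are most general, that clause variants are fresh, or that queries are
rational. In particular, the proof also covers derivations with occur check.

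\section{Completeness of the Transformation}\label{sec:complete}

Both lemmas of Section~\ref{sec:sound} can be reversed. We begin with
Lemma~\ref{lem:jump}. Here one has to check that the rules of a clause cannot
be applied with conflicting substitutions. We use repeatedly that
$G\Rightarrow G'$ implies $G,G''\Rightarrow G',G''$.

\begin{lemma}[From Rewriting to Matching]\label{lem:back}
Let $A$ be an atom whose arguments are constructor terms.
\begin{itemize}
\item[(a)] If $A^\In\to^*t$ and the root of $t$ is some $q_\Out$, then
$t=A^\Out$ and $A\Rightarrow^*\Box$.
\item[(b)] If $A^\In$ is not terminating, then $A\Rightarrow^+B,G$ for some $B$
and $G$ such that $B^\In$ is not terminating.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a rewrite sequence from $A^\In$ that ends in $t$ or is infinite,
respectively. We prove (a) by induction on its length. The same analysis then
gives (b), with (a) available for all lengths.

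Constructor terms cannot be rewritten. So the first step takes place at the
root and uses the first rule of a clause $c=(H\from B_1,\dots,B_k)$. Number the
rules of $c$ by $0,\dots,k$. A term with root $u_{c,i}$ can be rewritten at the
root only by rule $i$, and rule $k$ produces a constructor term. Hence the root
steps of the sequence use the rules $0,\dots,j$ of $c$ for some $j\leq k$. Let
$\sigma_0,\dots,\sigma_j$ be their substitutions.

Let $1\leq i\leq j$. Between the root steps with the rules $i-1$ and $i$, only
the first argument of $u_{c,i}$ can be rewritten. Thus
\[
\vec x_i\sigma_{i-1}=\vec x_i\sigma_i
\qquad\text{and}\qquad
B_i^\In\sigma_{i-1}\to^*B_i^\Out\sigma_i .
\]
This finite sequence is shorter than the given one, so (a) yields
$B_i\sigma_{i-1}=B_i\sigma_i$ and $B_i\sigma_i\Rightarrow^*\Box$. Hence
$\sigma_{i-1}$ and $\sigma_i$ agree on the variables of $H,B_1,\dots,B_i$. It
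follows that $H\sigma_j=H\sigma_0=A$ and that $B_i\sigma_j=B_i\sigma_i$ for all
$1\leq i\leq j$. Therefore
\[
A\;\Rightarrow\;(B_1,\dots,B_k)\sigma_j\;\Rightarrow^*\;
(B_{j+1},\dots,B_k)\sigma_j .
\]
In (a), the root of $t$ forces $j=k$. So the last list is $\Box$, and
$t=H^\Out\sigma_k=A^\Out$. In (b), we have $j<k$, and the infinitely many steps
after the last root step all take place in the first argument of $u_{c,j+1}$.
So we can take $B=B_{j+1}\sigma_j$.
\end{proof}

Lemma~\ref{lem:limit} is reversed by the usual lifting argument, cf.\
\cite{Llo87}. It needs one known fact \cite{Hue76,Cou83}: if two rational atoms
have a unifier over $\T^\infty(\Sigma,\V)$, then they have a unifier $\theta$
with rational values such that every unifier has the form $\theta\tau$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $Q$ be a query over $(\Sigma,\Delta)$ and let
$\sigma:\V\to\T^\infty(\Sigma,\V)$. If $Q\sigma$ starts an infinite sequence of
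matching steps, then $Q$ has an infinite derivation.
\end{lemma}

\begin{proof}
The matching steps may introduce constructors outside $\Sigma$, such as
$p_\Out$. In all arguments, replace each outermost subterm with such a root by
$\Fa$. Clauses contain no such symbols, so this maps instances of a clause to
instances of the same clause. We obtain a sequence
$Q\sigma=G_0\Rightarrow G_1\Rightarrow\cdots$ that uses only terms over
$\Sigma$.

Let $Q_0=Q$, and suppose that $G_n$ is an instance of the query $Q_n=(A,G)$.
Take a fresh variant $c=(H\from B_1,\dots,B_k)$ of the clause used in
$G_n\Rightarrow G_{n+1}$. As $c$ and $Q_n$ share no variables, there is one
substitution $\rho$ such that $Q_n\rho=G_n$ and $c\rho$ is the clause instance
of this step. Then $A\rho=H\rho$, so $\rho=\theta\tau$ for a rational mgu
$\theta$ of $A$ and $H$. The query $Q_{n+1}=(B_1,\dots,B_k,G)\theta$ satisfies
$Q_n\vdash_{c,\theta}Q_{n+1}$ and $Q_{n+1}\tau=G_{n+1}$. So the construction
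continues forever.
\end{proof}

\begin{theorem}[Completeness of the Transformation]\label{thm:complete}
Let $\Prog$, $\pi$, and $S$ be as in Theorem~\ref{thm:sound}. If every finite
atom $Q$ over $(\Sigma,\Delta)$ with ground $\pi(Q)$ terminates for $\Prog$,
then all terms in $S$ are terminating for $\R_\Prog$. In particular, the
converse of Theorem~\ref{thm:sound} holds.
\end{theorem}

\begin{proof}
Suppose that $A^\In\in S$ is not terminating. Repeated use of
Lemma~\ref{lem:back}(b) gives an infinite sequence
$A\Rightarrow^+A_1,G_1\Rightarrow^+A_2,G_2,G_1\Rightarrow^+\cdots$. Obtain $Q$
from $A$ by replacing the outermost arguments that $\pi$ deletes by distinct
variables. Then $A$ is an instance of $Q$. Since $\pi(A)$ is finite and ground,
$Q$ is finite and $\pi(Q)=\pi(A)$ is ground. By Lemma~\ref{lem:lift}, $Q$ has
an infinite derivation, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

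Soundness of the transformation of \cite{SGST09} follows from two short
arguments. A limit removes unification from an infinite derivation, and each of
the resulting matching steps fills the first jump of a path. The dependency
pair criterion \cite[Cor.~4.5]{SGST09} uses the soundness theorem only through
its statement, so it can be based on the new proof without change. Moreover, by
Theorem~\ref{thm:complete}, the transformation loses no precision for logic
programming without occur check. When the method fails on a terminating class
of queries, the cause lies in the subsequent analysis of the TRS.

\end{document}
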